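\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\diam}{\operatorname{diam}}

\title{An Elementary Proof of the Curvature-Free Margulis Lemma\\
for Gromov-Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Besson, Courtois, Gallot and Sambusetti proved a Margulis Lemma for co-compact actions on
Gromov-hyperbolic spaces of bounded entropy, by means of the Breuillard--Green--Tao theorem on
approximate groups. We replace that theorem by two pigeonhole arguments. The Margulis constant
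becomes explicit, and in the non-elementary case the elements of small displacement are shown to
generate a finite group. We also obtain short proofs of their Bishop--Gromov inequality, systolic
estimate and free semi-group theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

The classical Margulis Lemma says that, in a discrete group of isometries of a Hadamard manifold
with curvature in $[-1,0]$, the elements which move a given point by less than a dimensional
constant generate a virtually nilpotent group (see \cite{BGS}). Kapovitch and Wilking \cite{KW}
obtained a version which requires only a lower bound on the Ricci curvature, and Breuillard, Green
and Tao \cite{BGT} one which requires only a packing condition. In \cite{BCGS}, Besson, Courtois,
Gallot and Sambusetti gave a version for Gromov-hyperbolic spaces, under the following hypotheses.

\begin{itemize}
\item[$(*)$] $(X,d)$ is a proper, geodesic, $\delta$-hyperbolic space, the group $\Gamma$ acts on it
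properly by isometries, $\diam(\Gamma\backslash X)\le D$ with $D>0$, and $\Ent(X,d)\le H$.
\end{itemize}

Here \emph{properly} means that the sets $\Sigma_r(x)=\{\gamma\in\Gamma: d(x,\gamma x)\le r\}$ are
finite, and the \emph{entropy} is $\Ent(X,d)=\liminf_{R\to\infty}\frac1R\ln\#\Sigma_R(x)$. The group
may have torsion and the action need not be faithful. We write $\Gamma_r(x)$ for the subgroup
generated by $\Sigma_r(x)$, and we count finite groups as virtually cyclic. Under $(*)$, the space $X$
is non-elementary exactly when $\Gamma$ is not virtually cyclic. Our constants are expressed through
$$Q=10^5\,e^{900\,H(\delta+D)}.$$

The aim of this article is a short proof of the Margulis Lemma of \cite[Theorem 5.21]{BCGS}, in the
following stronger form.

\begin{theorem}\label{main}
Assume $(*)$. For every $x\in X$ and every $r\le(\delta+D)\,e^{-Q^6}$, the group $\Gamma_r(x)$ is
virtually cyclic. If $\Gamma$ is not virtually cyclic, then $\Gamma_r(x)$ is finite.
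\end{theorem}

The proof in \cite{BCGS} establishes a doubling property and then applies
\cite[Corollary 11.2]{BGT}, which rests on ultraproducts and on the theory surrounding Hilbert's fifth
problem. The later results of this kind that we know of \cite{BF,CS,BCGS2} also rely on \cite{BGT}.
Here the only external input is the textbook description of boundary stabilizers in a hyperbolic
group, recalled in Section \ref{notations}. Theorem \ref{main} follows at once from the next two
statements, where $\ell(\gamma)=\lim_k\frac1k d(x,\gamma^kx)$ is the \emph{asymptotic displacement}.

\begin{theorem}\label{gap}
Assume $(*)$, with $\Gamma$ not virtually cyclic. Every $t\in\Gamma$ of infinite order satisfies
$\ell(t)>(\delta+D)/Q$.
\end{theorem}

\begin{theorem}\label{short}
Assume $(*)$, with $\Gamma$ not virtually cyclic. If a finite symmetric set $S\subset\Gamma$ generates
an infinite subgroup, then some word in $S$ of length at most $e^{Q^5}$ has infinite order.
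\end{theorem}

In both proofs the pigeonhole principle improves an extremal object. If $\ell(t)$ is very small, we
take the translate of the axis of $t$ which follows this axis for the longest time, and we produce one
which follows it for longer. If the shortest word of infinite order is very long, two of its prefixes
act in almost the same way, and deleting the letters between them leaves a word of infinite order.

Theorem \ref{gap} contains the systolic estimate \cite[Theorem 5.26]{BCGS}, proved there for
geodesically complete Busemann spaces. Those two assumptions were removed in
\cite[Theorem 3.4]{BCGS2}, again through \cite{BGT} and with a non-explicit constant. We also recover
the free semi-group theorem \cite[Theorems 1.7 and 4.22]{BCGS} without these assumptions, and an
explicit form of the bound on algebraic entropy \cite[Corollary 1.6]{BCGS}.

\begin{corollary}\label{free}
Assume $(*)$.
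\begin{itemize}
\item[(i)] Let $a,b\in\Gamma$ have infinite order and generate a group which is not virtually cyclic.
For all positive integers $p,q\ge13\,\delta Q/(\delta+D)$, one of the pairs $\{a^p,b^q\}$,
$\{a^p,b^{-q}\}$ freely generates a free semi-group.
\item[(ii)] If a finite symmetric set $S\subset\Gamma$ generates a group which is not virtually
cyclic, then the Cayley graph of $(\langle S\rangle,S)$ has entropy at least $e^{-Q^6}\ln2$.
\end{itemize}
\end{corollary}

\begin{remarks}
(1) The Margulis constant of \cite{BCGS} is $20(\delta+D)/N_0$, where the integer $N_0$ depends only
on $H(\delta+D)$. It comes from an existence statement in \cite{BGT}, in which it may be enlarged at
will, so no numerical comparison is possible. Our constant has the same form, with a specified
function. The systolic constant $s_0$ of \cite{BCGS} is less than
$(\delta+D)e^{-33-1430H(\delta+D)}$ whatever the value of $N_0\ge1$. Hence Theorem \ref{gap} improves
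on $s_0$, and Corollary \ref{free} (i) on the threshold $13\delta/s_0$ given there.

(2) Several ingredients are borrowed. The double counting in Lemma \ref{doubling} is a shortened form
of the one in \cite[Section 5.1]{BCGS}. The substitution $g\mapsto gt^kg^{-1}$ in Subsection
\ref{secgap} is a coarse analogue of the iteration behind J{\o}rgensen's inequality \cite{Jo}.
Cutting a word between two similar prefixes is the pumping argument of automata theory. Proposition
\ref{pingpong} and the lemmas of the Appendix are known; their sources are given where they are
proved. What is new, to our knowledge, is the proof of Theorems \ref{gap} and \ref{short}, and with
it the explicit constants.
\end{remarks}

Section \ref{notations} fixes the conventions. Section \ref{packing} converts the entropy bound into a
pigeonhole principle. Section \ref{margulis} proves the three theorems above, and Section
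\ref{applications} proves Corollary \ref{free}. The Appendix contains three short lemmas on hyperbolic
spaces.

\section{Basic definitions and notations}\label{notations}

Open and closed balls are denoted by $B(x,r)$ and $\overline B(x,r)$, and Gromov products by
$(y|z)_x=\frac12\big(d(x,y)+d(x,z)-d(y,z)\big)$. One always has $(y|z)_x\le d(x,[y,z])$. Also
$\ell(\gamma^k)=|k|\,\ell(\gamma)$ and $\ell(\gamma)\le d(x,\gamma x)$ for every $x$.

We use the definition of hyperbolicity chosen in \cite{BCGS}. A geodesic triangle maps onto a
three-legged tree, isometrically on each side, and the fibres of this map are required to have
diameter at most $\delta$. The three points sent to the branching point are the \emph{internal points}
of the triangle. Each is within $\delta$ of all three sides.

Our statements are invariant under rescaling of the distance. \emph{Whenever $(*)$ is assumed, we
therefore normalize $\delta+D=1$ in the proofs.} Then $X$ is $1$-hyperbolic and every point is within
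$1$ of every orbit. Subdividing geodesics shows that $\Sigma_3(x)$ generates $\Gamma$, for every $x$.
In a $1$-hyperbolic space one has the two equivalent inequalities
\begin{gather}
(x|z)_w\ge\min\{(x|y)_w,\,(y|z)_w\}-1,\label{hyp}\\
d(x,z)+d(y,w)\le\max\{d(x,y)+d(z,w),\ d(x,w)+d(y,z)\}+2.\label{four}
\end{gather}
Indeed, the points of $[w,x]$ and $[w,z]$ at distance $\min\{(x|y)_w,(y|z)_w\}$ from $w$ are both
within $1$ of the corresponding point of $[w,y]$.

We use the following classical fact (see \cite[Chapters 7 and 8]{GH}). \emph{Under $(*)$, the group
$\Gamma$ is hyperbolic, with boundary $\partial X$. An element $t$ of infinite order fixes exactly two
points $t^\pm=\lim_{n\to\infty}t^{\pm n}x$ of $\partial X$, and the stabilizer of each of them is
virtually cyclic.} So the stabilizer $E(t)$ of the pair $\{t^-,t^+\}$ is virtually cyclic. Moreover,
\begin{equation}\label{malnormal}
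gt^kg^{-1}\in E(t)\ \text{ for some }k\neq0\quad\Longrightarrow\quad g\in E(t),
\end{equation}
because $gt^{2k}g^{-1}$ then fixes $t^\pm$, while its only fixed points are $gt^\pm$.

\section{Entropy and packing}\label{packing}

{\small\emph{In this section we assume $(*)$. Only Lemmas \ref{doubling} and \ref{pigeon} are used
later. Theorem \ref{BG} is included because it requires just a few more lines.}}

\subsection{A Bishop--Gromov inequality}

Fix $x\in X$ and a non-zero $\Gamma$-invariant Borel measure $\mu$ which is finite on balls. Put
$\eta=0$ if $\mu$ is the counting measure $\sum_\gamma\delta_{\gamma x}$, and $\eta=D$ otherwise. In
both cases $\mu$-almost every point is within $\eta$ of $\Gamma x$.

\begin{theorem}\label{BG}
For $R\ge r\ge10(\delta+D)$,
$$\frac{\mu(\overline B(x,R))}{\mu(B(x,r))}\le2e^{H\eta}\Big(\frac Rr\Big)^{2+3H\eta}e^{H(3R-2r)}.$$
If moreover $R\le3r/2$, this ratio is at most $2e^{H(R+\eta)}$.
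\end{theorem}

These bounds imply all the inequalities of \cite[Theorem 5.1]{BCGS}: use the second for $R=6r/5$ and
the first otherwise. Set $V(R)=\mu(\overline B(x,R))$. The theorem comes from the following estimate,
stated for $\delta+D=1$.

\begin{lemma}\label{doubling}
For every $\rho>\eta$, one has $V(\rho-\eta)\le2e^{H\rho}\,V(\rho/2+1)$.
\end{lemma}

\begin{proof}
For $y\in X$, let $L_y=\{z: d(y,z)\le\rho,\ d(x,z)\le d(x,y)\}$. We claim that $L_y$ lies in a closed
ball of radius $\rho/2+\delta$. This is clear if $d(x,y)\le\rho/2$. Otherwise let $m\in[x,y]$ be at
distance $\rho/2$ from $y$, and let $z\in L_y$. By hyperbolicity, $m$ is within $\delta$ of a point
$m'$ which lies either on $[x,z]$ with $d(x,m')=d(x,y)-\rho/2$, or on $[y,z]$ with $d(y,m')=\rho/2$. In
both cases $d(m',z)\le\rho/2$, which proves the claim. Moving the centre to the orbit of $x$ gives
$\mu(L_y)\le V(\rho/2+1)$.

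Now consider the pairs $(y,z)$ of points of $\overline B(x,T+\rho)$ with $d(y,z)\le\rho$. Restricting
to $y\in\overline B(x,T)$ shows that they have $\mu\otimes\mu$-measure at least $V(T)V(\rho-\eta)$.
Each of them satisfies $z\in L_y$ or $y\in L_z$. Therefore, for all $T\ge0$,
$$V(T)\,V(\rho-\eta)\le2\,V(T+\rho)\,V(\rho/2+1).$$
With $\kappa=V(\rho-\eta)/\big(2V(\rho/2+1)\big)$, this gives $V(D+k\rho)\ge\kappa^kV(D)$ for all $k$.
The translates of $\overline B(x,D)$ cover $X$, so $V(D)>0$ and $V(T)\le V(D)\,\#\Sigma_{T+D}(x)$. The
entropy bound then forces $\kappa\le e^{H\rho}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{BG}]
If $R\le3r/2$, apply the lemma with $\rho=R+\eta$, for which $\rho/2+1<r$. In general, let
$R_i=(2/3)^iR$ and choose $p\ge0$ with $r\le R_p<3r/2$. The case just proved, applied to the pairs
$(R_0,R_1),\dots,(R_{p-1},R_p),(R_p,r)$, bounds the ratio by
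$(2e^{H\eta})^{p+1}e^{H(R_0+\dots+R_p)}$. Finally $p\le\frac52\ln(R/r)$ and
$R_0+\dots+R_p=3R-2R_p\le3R-2r$.
\end{proof}

\subsection{A pigeonhole principle}

We keep $\delta+D=1$ and set $P(R)=3R\,e^{7HR}$.

\begin{lemma}\label{pigeon}
Let $R\ge18$, let $y_1,\dots,y_m\in X$, and let $(\gamma_i)_{i\in I}$ be a finite family in $\Gamma$.
Suppose that, for each $k$, the points $\gamma_iy_k$ $(i\in I)$ lie in a closed ball of radius $R$. If
$\#I>P(R)^m$, there exist $i\ne j$ such that $\gamma_i^{-1}\gamma_j$ moves each $y_k$ by at most $16$.
\end{lemma}

\begin{proof}
It suffices to partition any closed ball of radius $R$ into at most $P(R)$ sets of diameter at most
$16$. For some $i\neq j$, the points $\gamma_iy_k$ and $\gamma_jy_k$ will then lie in the same set for
every $k$.

Let $\mu$ be the counting measure, and choose an integer $q$ with $R+3\le2^q<2R+6$. Lemma
\ref{doubling}, applied with $\rho=2+2^l$ for $l=1,\dots,q$, gives
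$$\frac{V(R+5)}{V(3)}\le\frac{V(2+2^q)}{V(3)}\le2^q\,e^{H(2q+2^{q+1})}\le2^q\,e^{3H2^q}\le P(R).$$
Take points of the given ball at mutual distances greater than $8$, and move each by at most $1$ to the
orbit $\Gamma x$. The closed balls of radius $3$ about the new points are disjoint, and they lie in a
closed ball of radius $R+5$ centred on $\Gamma x$. So there are at most $P(R)$ points. For a maximal
such family, the closed balls of radius $8$ about the original points cover the given ball.
\end{proof}

\section{The Margulis Lemma for co-compact actions}\label{margulis}

{\small\emph{In this section $(*)$ holds, $\delta+D=1$, and $\Gamma$ is not virtually cyclic. Both
arguments start from Lemma \ref{centre} of the Appendix: if a finite set $F$ of isometries contains the
identity and $\ell(a^{-1}b)\le1$ for all $a,b\in F$, then some point is moved by at most $24$ by every
element of $F$.}}

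\subsection{A lower bound of the asymptotic displacement}\label{secgap}

\begin{proof}[Proof of Theorem \ref{gap}]
Suppose that $t$ has infinite order and $\ell(t)\le1/Q$. Let $F=\{t^k:0\le k\le Q\}$, so that
$\#F>Q\ge192^2e^{896H}=P(64)^2$. By Lemma \ref{centre}, the elements of $F$ move some point $z$ by at
most $24$. They commute with $t$, so the same holds at every point $t^nz$.

Call an integer $n\ge0$ an \emph{overlap} if some $g\in\Gamma\setminus E(t)$ moves both $z$ and $t^nz$
by at most $16$. The integer $0$ is an overlap, since $\Sigma_{16}(z)$ generates $\Gamma$ and
$E(t)\ne\Gamma$.

There are only finitely many overlaps. Indeed, an overlap $n$ provides a pair $(g,\,t^{-n}gt^n)$ of
elements of the finite set $\Sigma_{16}(z)$. If two overlaps $n\ne n'$ provided the same pair, then $g$
would commute with $t^{n-n'}$, and $g\in E(t)$ by \eqref{malnormal}.

Let $n$ be the largest overlap and $g$ a corresponding element. We have
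$$d(z,gz)\le16,\qquad d(t^{n+1}z,\,gt^nz)\le24+16=40.$$
The elements of $gFg^{-1}$ move $gz$ and $gt^nz$ by at most $24$. They therefore send $z$ into
$\overline B(gz,64)$ and $t^{n+1}z$ into $\overline B(gt^nz,64)$. By Lemma \ref{pigeon}, some
$gt^kg^{-1}$ with $k\ne0$ moves both $z$ and $t^{n+1}z$ by at most $16$. By \eqref{malnormal}, this
element is not in $E(t)$. Thus $n+1$ is an overlap, a contradiction.
\end{proof}

When $\Gamma$ is torsion-free, this already proves Theorem \ref{main}, since $\Gamma_r(x)$ is then
trivial for $r\le1/Q$.

\subsection{Short words of infinite order}

An \emph{$R$-tripod with centre $o$} is a triple of points $z_1,z_2,z_3$ at distance $R$ from $o$ such
that $(z_i|z_j)_o\le1$ for $i\ne j$. Before proving Theorem \ref{short}, we show that a rough control
of the ends of a tripod gives a precise control of its centre. This is a quantitative form of the
familiar fact that three boundary points determine a point of $X$ up to bounded error.

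\begin{lemma}\label{tripod}
Let $R\ge5$.
\begin{itemize}
\item[(i)] Every point of $X$ is within $1$ of the centre of an $R$-tripod.
\item[(ii)] An isometry $w$ which moves each point of an $R$-tripod by at most $R$ moves its centre by
at most $5$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) As $\Gamma$ is not virtually cyclic, $\partial X$ has three distinct points. Take triangles whose
vertices converge to them. By Lemma \ref{bounded} their internal points stay bounded, so one of these
triangles has an internal point $o$ at distance more than $R$ from all its vertices. Let $z_1,z_2,z_3$
be the points at distance $R$ from $o$ on geodesics from $o$ to the vertices. Sliding points towards
$o$ does not increase Gromov products at $o$, so they form an $R$-tripod. Translate it by a suitable
element of $\Gamma$.

(ii) By \eqref{hyp}, for any point $y$, at most one index $i$ satisfies $(z_i|y)_o>2$. So there is
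$z\in\{z_1,z_2,z_3\}$ with $(z|wo)_o\le2$ and $(z|w^{-1}o)_o\le2$. Put $s=d(o,wo)$. Then $d(z,wo)$ and
$d(wz,o)$ are both at least $R+s-4$, and \eqref{four} gives
$$2(R+s-4)\le\max\{d(z,o)+d(wz,wo),\ d(z,wz)+s\}+2\le\max\{2R,\ R+s\}+2.$$
Hence $s\le5$ or $s\le10-R\le5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{short}]
The group $\langle S\rangle$ contains an element of infinite order. Otherwise, by Lemma \ref{centre},
each of its finite subsets would be conjugate into the fixed finite set $\Sigma_{26}(x)$, and
$\langle S\rangle$ would be finite. Let $h=s_1\cdots s_N$ be a shortest word of infinite order, and let
$g_j=s_1\cdots s_j$ $(0\le j\le N)$ be its prefixes. Suppose that $N>e^{Q^5}$. Let $n$ be the power of
$2$ with $Q^2\le n<2Q^2$.

\smallskip
\emph{Choice of a base point.} Since $2\lceil N/3\rceil<N$, Lemma \ref{centre} applies to the set of
words of length at most $\lceil N/3\rceil$. So the words of length at most $N$ all move some point by
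at most $72$. By Lemma \ref{tripod} (i), there is a $16n$-tripod $z_1,z_2,z_3$ whose centre $o$
satisfies
\begin{equation}\label{base}
d(o,\gamma o)\le74\quad\text{for every word $\gamma$ of length at most $N$.}
\end{equation}

\emph{Shortening of the word.} Consider the $3n$ points $h^kz_l$, where $1\le k\le n$ and $1\le l\le3$.
By \eqref{base} they lie in $\overline B(o,90n)$, and their images under the $g_j^{-1}$ lie in
$\overline B(o,100n)$. Moreover
$$\ln\big(P(100n)^{3n}\big)=3n\big(\ln(300n)+700Hn\big)\le3n^2(1+\ln Q)\le Q^5<\ln N.$$
By Lemma \ref{pigeon}, there are $i<j$ such that $u=g_ig_j^{-1}$ moves each $h^kz_l$ by at most $16$.
The word
$$f=uh=s_1\cdots s_i\,s_{j+1}\cdots s_N$$
is shorter than $h$, so it has finite order.

\smallskip
\emph{Comparison of $f^n$ with $h^n$.} For $1\le k\le n$,
$$d(f^kz_l,h^kz_l)\le d(f^kz_l,fh^{k-1}z_l)+d(uh^kz_l,h^kz_l)\le d(f^{k-1}z_l,h^{k-1}z_l)+16.$$
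Thus $h^{-n}f^n$ moves each $z_l$ by at most $16n$, and Lemma \ref{tripod} (ii) gives
$d(f^no,h^no)\le5$.

Every power $a$ of $f$ has $\ell(a)=0$, so $d(o,a^2o)\le d(o,ao)+2$ by Lemma \ref{chain} (ii). Squaring
repeatedly and using \eqref{base}, we get $d(o,f^no)\le74+2\log_2n$. Theorem \ref{gap} now yields
$$Q\le\frac nQ<n\,\ell(h)\le d(o,h^no)\le79+2\log_2n\le81+4\log_2Q,$$
which is false for $Q\ge10^5$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

If $\Gamma$ is virtually cyclic, so are all its subgroups. Otherwise, suppose that $r\le e^{-Q^6}$ and
that $\Gamma_r(x)$ is infinite. Theorem \ref{short}, applied to $S=\Sigma_r(x)$, gives an element $h$
of infinite order with
$$\ell(h)\le d(x,hx)\le r\,e^{Q^5}\le1/Q.$$
This contradicts Theorem \ref{gap}.\qed

\section{Applications to free semi-groups}\label{applications}

Corollary \ref{free} needs one more ingredient, a ping-pong statement found in
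\cite[Proposition 4.9]{BCGS} and, with another constant, in \cite{BF}. We give a short proof.

\begin{prop}\label{pingpong}
Assume $(*)$. Let $a,b\in\Gamma$ satisfy $\ell(a),\ell(b)>13\delta$ and have no common fixed point in
$\partial X$. Then $\{a,b\}$ or $\{a,b^{-1}\}$ freely generates a free semi-group.
\end{prop}

\begin{proof}
For this proof, rescale instead so that $\delta\le1$ and $\ell(a),\ell(b)\ge13$. Fix $y\in X$. On a
geodesic $[a^{-n}y,a^ny]$, let $c_n^\pm$ be the internal point of a triangle with this side and third
vertex $b^{\pm n}y$. After replacing $b$ by $b^{-1}$ if necessary, $c_n^+$ lies between $c_n^-$ and
$a^ny$ for infinitely many $n$. For such $n$, the point $x=c_n^+$ is within $1$ of $[a^{n}y,b^ny]$, of
$[a^{-n}y,b^ny]$ and of $[a^ny,b^{-n}y]$. Thus
\begin{equation}\label{three}
(a^ny|b^ny)_x,\quad(a^{-n}y|b^ny)_x,\quad(a^ny|b^{-n}y)_x\ \le\ 1.
\end{equation}
The points $c_n^+$ stay bounded by Lemma \ref{bounded}, so we may fix such an $n$ with
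$d(x,y)\le13n-6$. Write $|g|=d(x,gx)$.

Let $g\in\{a^{\pm1},b^{\pm1}\}$, and let $m$ be the midpoint of $[x,gx]$. Hyperbolicity, applied to a
triangle with sides $[x,gx]$ and $g[x,gx]$, gives
$$13\le d(m,gm)\le\max\{0,\ |g^2|-|g|\}+1.$$
So $|g^2|\ge|g|+12$. Lemma \ref{chain} (i) then gives $|g^n|\ge|g^{n-1}|$, whence
$(gx|g^nx)_x\ge|g|/2\ge6$. Also $(g^nx|g^ny)_x\ge|g^n|-d(x,y)\ge6$. By \eqref{hyp},
$(gx|g^ny)_x\ge5$.

Applying \eqref{hyp} twice to each inequality in \eqref{three}, we find that $(ax|bx)_x$,
$(a^{-1}x|bx)_x$ and $(ax|b^{-1}x)_x$ are at most $3$. So $|a^{-1}b|$, $|ab|$ and $|ba|$ are at least
$|a|+|b|-6\ge\max\{|a|,|b|\}+7$.

Suppose that two distinct positive words in $a,b$ are equal in $\Gamma$. Cancelling their common prefix
gives a non-empty reduced word $w^{-1}w'=s_1\cdots s_k$ which is trivial in $\Gamma$, where $w$ and $w'$
are positive or empty. Clearly $k\ge2$. Up to inversion, each $s_is_{i+1}$ is one of $a^2$, $b^2$,
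$ab$, $ba$, $a^{-1}b$. So Lemma \ref{chain} (i) applies to the points $s_1\cdots s_ix$, and shows that
$s_1\cdots s_kx\ne x$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{free}]
(i) The elements $a$ and $b$ have no common fixed point in $\partial X$, since its stabilizer would be
virtually cyclic. The same holds for $a^p$ and $b^q$, and $\ell(a^p),\ell(b^q)>13\delta$ by Theorem
\ref{gap}. Apply Proposition \ref{pingpong}.

(ii) Let $h$ be given by Theorem \ref{short}, and choose $s\in S\setminus E(h)$. By \eqref{malnormal},
no non-zero power of $shs^{-1}$ lies in $\langle h\rangle$, so $\langle h,shs^{-1}\rangle$ is not
virtually cyclic. By (i), with $p=q=\lceil13Q\rceil$, two words of length at most
$pe^{Q^5}+2\le e^{Q^6}$ freely generate a free semi-group. The bound on the entropy follows.
\end{proof}

\section{Appendix: three lemmas on Gromov-hyperbolic spaces}

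{\small\emph{Here $X$ is any $1$-hyperbolic geodesic space. Once a point $x$ is chosen, $|g|$ stands
for $d(x,gx)$. These results are known up to the values of the constants, and are proved here in order
to fix those values.}}

\medskip
Part (i) of the first lemma is the local-to-global principle of Gromov and Delzant \cite{Gr,De}. For
(ii), see \cite[Chapter 9]{CDP} and \cite[Theorems 1.1 and 1.2]{OR}.

\begin{lemma}\label{chain}
\begin{itemize}
\item[(i)] Let $\alpha>0$, $k\ge2$, and let $x_0,\dots,x_k$ satisfy, for $0<i<k$,
$$d(x_{i-1},x_{i+1})\ge\max\{d(x_{i-1},x_i),\,d(x_i,x_{i+1})\}+2+\alpha.$$
Then $d(x_0,x_{i+1})\ge d(x_0,x_i)+\alpha$ for $0\le i<k$.
\item[(ii)] For all isometries $a,b$ and every $x$,
$$\min\{|ab|,|ba|\}\le\max\{|a|,|b|\}+2+\tfrac12\ell(ab).$$
In particular $|a^2|\le|a|+2+\ell(a)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $d_i=d(x_0,x_i)$. The triangle inequality gives $d_1\ge\alpha$. For $0<i<k$, by \eqref{four},
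$$d_i+d(x_{i-1},x_{i+1})\le\max\{d_{i-1}+d(x_i,x_{i+1}),\ d_{i+1}+d(x_{i-1},x_i)\}+2.$$
So $d_i+\alpha\le\max\{d_{i-1},d_{i+1}\}$. By induction $d_{i-1}<d_i$, hence the maximum is $d_{i+1}$.

(ii) If $\alpha=\min\{|ab|,|ba|\}-\max\{|a|,|b|\}-2$ is positive, then (i), applied to
$x,ax,abx,abax,\dots$, gives $\ell(ab)\ge2\alpha$.
\end{proof}

The next lemma is a coarse form of Serre's lemma on trees. Variants appear in \cite{Ko},
\cite[Theorem 1.4]{BF} and \cite[Theorem 4.17]{BCGS}; the descent argument goes back to \cite{Ko}.

\begin{lemma}\label{centre}
Let $F$ be a finite set of isometries, containing the identity, such that $\ell(a^{-1}b)\le1$ for all
$a,b\in F$. Then some point of $X$ is moved by at most $24$ by every element of $F$.
\end{lemma}

\begin{proof}
Take any $x$, choose $a\in F$ with $|a|$ maximal, and suppose that $|a|>24$. Let $z\in[x,ax]$ be at
distance $4$ from $x$. We show that $d(z,bz)\le|a|-1$ for all $b\in F$. The lemma follows by repeating
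this step finitely many times.

If $|b|<15$, then $d(z,bz)<23$. Suppose $|b|\ge15$. By Lemma \ref{chain} (ii),
$$|a^2|\le|a|+3,\qquad|b^2|\le|b|+3,\qquad\min\{|a^{-1}b|,|ba^{-1}|\}\le|a|+3.$$
So $(ax|a^{-1}x)_x$, $(bx|b^{-1}x)_x$, and one of $(ax|bx)_x$, $(a^{-1}x|b^{-1}x)_x$, are at least
$(|b|-3)/2\ge6$. By \eqref{hyp}, $(ax|b^{\pm1}x)_x\ge4$. Since $(z|ax)_x=4$, we get
$(z|b^{\pm1}x)_x\ge3$, that is $d(z,b^{\pm1}x)\le|b|-2$. Now \eqref{four} gives
$$d(z,bz)+|b|\le\max\{8,\ d(z,bx)+d(bz,x)\}+2\le2|b|-2,$$
so $d(z,bz)\le|b|-2$.
\end{proof}

The last lemma expresses the standard fact that an ideal triangle has a centre.

\begin{lemma}\label{bounded}
If the vertices of a sequence of triangles converge to three distinct points of $\partial X$, their
internal points stay in a bounded set.
\end{lemma}

\begin{proof}
Fix $x$. Let $c$ be an internal point of a triangle with vertices $y_1,y_2,y_3$, so that
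$(y_i|y_j)_c\le1$ for $i\ne j$. By \eqref{hyp}, there are two indices $i\neq j$ such that $(y_i|x)_c$
and $(y_j|x)_c$ are at most $2$. Then
$$(y_i|y_j)_x=d(x,c)+(y_i|y_j)_c-(y_i|x)_c-(y_j|x)_c\ge d(x,c)-4.$$
The left side stays bounded, because the vertices converge to distinct boundary points.
\end{proof}

\end{document}
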